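\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\def \C{{\mathbb C}}
\def \R{{\mathbb R}}
\def \Z{{\mathbb Z}}
\def \P{{\mathbb P}}
\def \Q{{\mathbb Q}}
\def \A{{\mathbb A}}
\def \p{{\mathfrak p}}
\def \el{{\mathfrak l}}
\def \m{{\mathfrak m}}
\def \OO{{\mathcal O}}

\begin{document}

\title{Remarks on multipliers and dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:X\dasharrow X$ be a dominant rational self-map over $\bar\Q$,
quasi-finite at a fixed point $q$. Amerik, Bogomolov and Rovinsky found an
algebraic point with Zariski-dense orbit when the eigenvalues of $Df_q$ are
non-zero and multiplicatively independent. We show that, in the absence of
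resonances, one may discard the zero eigenvalues and all those tangent to the
closure of the backward orbit of $q$. If the remaining ones are independent,
there is a dense orbit. If they satisfy one relation, there is either a dense
orbit or a non-constant invariant rational function, as the Zariski dense
orbit conjecture predicts.
\end{abstract}

\section{Introduction}

Let $f:X\dasharrow X$ be a dominant rational self-map of a smooth irreducible
variety of dimension $n$ over $\bar\Q$. A point of $X(\bar\Q)$ with
Zariski-dense orbit makes the rational points of $X$ potentially dense. No such
point exists if $f$ preserves a non-constant rational function, and the Zariski
dense orbit conjecture (\cite{MS}, extending \cite{Z}) asserts that this is the
only obstruction. The corresponding statement over $\C$ is a theorem of Amerik
and Campana \cite{AC}. Over $\bar\Q$, Amerik \cite{A} proved that a map of
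infinite order has an infinite orbit. The conjecture is known, for instance,
for endomorphisms of abelian varieties \cite{GS} and of projective surfaces
\cite{X}, and for birational maps whose first dynamical degree exceeds the
third \cite{MX}.

Amerik, Bogomolov and Rovinsky gave a local criterion, valid in every
dimension. They showed that a dense orbit exists if the {\it multipliers} at a
fixed point $q$, that is, the eigenvalues of $Df_q$, are non-zero and
multiplicatively independent \cite[Corollary 2.7]{ABR}. Under weaker
linearizability hypotheses they obtained an orbit closure of dimension at least
the rank of the group generated by the multipliers \cite[Corollary 2.10]{ABR}.
For endomorphisms of $\P^n$, Levy \cite{L} allowed one multiplier to vanish,
the others being independent; he also treated the case where $n=2$ and exactly
one multiplier is a root of unity.

Our aim is to show that only some of the multipliers matter, and that these may
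satisfy a relation. Let $W\subset X$ be the open set where $f$ is defined and
quasi-finite, and let $q\in W$ be a fixed point. Denote by
$\lambda_1,\dots,\lambda_k$ the non-zero multipliers, counted with multiplicity
($0\le k\le n$). We call $q$ {\it non-resonant} if $Df_q$ has no non-trivial
Jordan block with non-zero eigenvalue, and if none of the numbers
$$\lambda_1^{a_1}\cdots\lambda_k^{a_k}/\lambda_j,\qquad
a_i\in\Z_{\ge0},\quad \textstyle\sum a_i\ge2,\quad 1\le j\le k,$$
is a root of unity. This is much weaker than independence: for example,
$Df_q=2\cdot{\rm id}$ is allowed.

Let $B$ be the set of points $b\in X(\bar\Q)$ whose orbit stays in $W$ and such
that, for all large $m$, one has $f^m(b)=q$ and $D(f^m)_b$ has rank $k$. When
$Df_q$ is invertible, these are just the unramified iterated preimages of $q$.
Let $F$ be the Zariski closure of $B$. Since $q\in B$ and $f(B)\subset B$, the
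Zariski tangent space $T_qF$ is stable under $Df_q$. We call the non-zero
eigenvalues of $Df_q$ on $T_qX/T_qF$ the {\it essential multipliers}, and number
them $\lambda_1,\dots,\lambda_e$. The number of independent multiplicative
relations between them is
$$\delta=e-{\rm rank}\,\langle\lambda_1,\dots,\lambda_e\rangle .$$

\begin{theo}\label{main}
Suppose that $q$ is non-resonant, and let $U\subset X$ be a dense open subset.

(1) There is a point $x\in X(\bar\Q)$ whose orbit is well defined, lies in $U$,
and has Zariski closure of codimension at most $\delta$. In particular, this
orbit is dense if the essential multipliers are multiplicatively independent.

(2) If $\delta\le1$, the Zariski dense orbit conjecture holds for $f$: either
$f$ preserves a non-constant rational function, or $x$ can be chosen with
dense orbit.
\end{theo}

The theorem also applies to periodic points, by passing to a power of $f$. It
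contains the criterion of \cite{ABR} and the first criterion of \cite{L}. It
allows any number of multipliers to vanish, and it gives dense orbits in
situations where the multipliers generate a group of rank one, or zero, in
arbitrary dimension. For birational $f$ one has $F=\{q\}$, and the statement
amounts to combining \cite[Corollary 2.10]{ABR} with Cantat's theorem on
invariant hypersurfaces \cite{C}; the real work concerns non-invertible maps.
Proposition \ref{faces} adds a second criterion, which also applies to
birational maps and puts no bound on the number of relations. One would like to
have (2) for every $\delta$ with no further hypothesis. We do not prove this;
see Remark \ref{limits}.

The idea is to choose $x$ so that its orbit closure $Z$ is {\it totally}
invariant, which Hilbert's irreducibility theorem makes possible. Non-resonance
forces $Z$ to pass through $q$, hence through every point of $B$, with the same
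singularity at all of them. It follows that the equations of $Z$ at $q$ involve
only the coordinates belonging to the essential multipliers, and the argument
of \cite{ABR} applies to these. Imposing conditions on $x$ at several primes at
once is the idea behind Xie's adelic topology \cite{X}. Cantat's theorem is used
in the last step just as in \cite{MX}.

\section{Two invariant neighbourhoods}

We take everything to be defined over a number field $K$, which we enlarge when
necessary. A power series over a $p$-adic field is {\it restricted} if its
coefficients tend to zero.

We are free to replace $f$ by a power $f^N$, and $U$ by the set of points of $U$
whose first $N$ iterates are defined and lie in $U$. Indeed, if $f^N$ preserves
a non-constant function $\phi$, then some elementary symmetric function of
$\phi,\phi\circ f,\dots,\phi\circ f^{N-1}$ is non-constant and $f$-invariant.
The point $q$ remains non-resonant. In doing so we keep the same $B$ and $F$.
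The points of $B$ retain their defining property, $T_qF$ remains invariant and
$\delta$ is unchanged, and nothing else about $B$ and $F$ will be used.

Our first neighbourhood is centred at $q$.

\begin{prop}\label{normal}
After replacing $f$ by a power and enlarging $K$, there are a prime $\p$ over an
odd prime $p$, an affine neighbourhood $X_0\subset W$ of $q$, and analytic
coordinates $y_1,\dots,y_k,z_1,\dots,z_{n-k}$ centred at $q$, identifying a
neighbourhood $O\subset X_0(K_\p)$ with $\OO_\p^n$, such that:

(1) regular functions on $X_0$ are given by restricted series in $(y,z)$;

(2) $f(y,z)=(\Lambda y,\beta(y,z))$, where
$\Lambda={\rm diag}(\lambda_1,\dots,\lambda_k)\equiv{\rm id}\pmod p$, and
$\beta$ is a tuple of restricted series, divisible by $p$, vanishing on
$\{z=0\}$ and to order at least two at the origin;

(3) $\partial/\partial y_j\in T_qF\otimes K_\p$ for $e<j\le k$.
\end{prop}

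This is a variant of the linearizations in \cite{ABR} and \cite{L}, and is
proved in the Appendix. Its conclusion survives further iteration and field
extension. Since $p$ is odd, the $\lambda_i$ now generate a torsion-free group.

Give the monomial $y^a$ the {\it weight} $\lambda^a$, and call a series in $y$
{\it homogeneous} if all its monomials have the same weight. Only the constant
monomial has weight 1, for otherwise $\lambda^a\lambda_1=\lambda_1$ would be a
resonance. Thus no monomial divides another one of the same weight, and by
Dickson's lemma homogeneous series are polynomials. For a regular function $G$
on $X_0$ we write
$$G(y,0)=\sum_\chi G_\chi(y),$$
with $G_\chi$ homogeneous of weight $\chi$.

\begin{lemm}\label{weights}
If a regular function $G$ on $X_0$, defined over $K_\p$, vanishes on the orbit
of $x=(u,u')\in O$, then $G_\chi(u)=0$ for all $\chi$. In particular $G(q)=0$.
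\end{lemm}

{\it Proof:} For fixed $m\ge0$, the points $f^{m+p^j}(x)$ tend to
$(\Lambda^mu,0)$ as $j\to\infty$. Hence $\sum_\chi G_\chi(u)\chi^m=0$ for all
$m\ge0$, and the numbers $G_\chi(u)$ tend to zero. We conclude as in
\cite[Lemma 2.6]{ABR}. The identity $\sum_\chi G_\chi(u)\phi(\chi)=0$ holds for
polynomials $\phi$, and so, by uniform approximation, for all continuous
functions on the compact set $\OO_\p$. Apply it to the characteristic functions
of balls shrinking to a given $\chi$. Finally, $G_1$ is the constant $G(q)$.

\medskip

The second neighbourhood is unrelated to $q$. It is the one used in \cite{A},
following \cite{BGT}; we recall its construction.

\begin{prop}\label{recurrent}
Shrink $U$ so that it is affine and $f$ is defined and \'etale on it. After
enlarging $K$, there are a prime $\el$ over some $\ell\ne p$, an integer $N\ge1$
and a non-empty open set $\Omega\subset U(K_\el)$ with the following property.
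The orbit of every $x\in\Omega$ stays in $U$, and $m\mapsto f^{Nm}(x)$ extends
to a map $\gamma:\Z_\ell\to\Omega$ such that $G\circ\gamma$ is a restricted
series for every regular function $G$ on $U$.
\end{prop}

{\it Proof:} Modulo a large prime, $X$ remains smooth and geometrically
irreducible, and $f$ remains \'etale on $U$. By Hrushovski's theorem (see
\cite{V}), an irreducible correspondence with dominant projections meets the
graph of every sufficiently high power of Frobenius. So there is a point
$\bar x$ of the reduction of $U$ whose image under $f$ is one of its Frobenius
conjugates. Its whole orbit consists of such conjugates, so it is periodic with
orbit in $U$.

Enlarge $K$ to make $\bar x$ rational, and let $\Omega\cong\OO_\el^n$ be its
residue class. The return map is given on $\Omega$ by integral restricted
series, congruent modulo $\el$ to an invertible affine map. Some power of it is
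therefore congruent to the identity modulo $\ell$. For $\ell$ odd, Poonen's
theorem \cite{P} says that the $m$-th iterate of such a map is an integral
restricted series in the point and in $m$. This gives $\gamma$.

\medskip

From now on we replace $f$ by $f^N$, so that $N=1$, and $W$ refers to this new
map. No further iteration will be needed.

\section{Totally invariant orbit closures}

The morphism $f|_W:W\to X$ is flat, being quasi-finite between smooth varieties
of the same dimension. Let $O^*\subset O$ be the open subset where
$y_1\cdots y_k\ne0$.

\begin{prop}\label{total}
Let $H\subset X$ be a proper closed subset. There are a finite extension $L$ of
$K$ and a point $x\in X(L)$ outside $H$ such that:

(1) suitable $K$-embeddings $L\to K_\p$ and $L\to K_\el$ send $x$ into $O^*$ and
$\Omega$ respectively;

(2) the Zariski closure $Z$ of the orbit of $x$ is geometrically irreducible,
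and $(f|_W)^{-1}(Z)=Z\cap W$ as schemes.
\end{prop}

{\it Proof:} Choose a dense open $V\subset X\setminus H$, defined over $K$, so
small that $V'=(f|_W)^{-1}(V)$ is finite and \'etale over $V$, and that there is
a finite \'etale map $\pi$ from $V$ onto an open subset of $\A^n$. The sets
$\pi(O^*\cap V)\subset K_\p^n$ and $\pi(\Omega\cap V)\subset K_\el^n$ are open
and non-empty. By Hilbert's irreducibility theorem with weak approximation
\cite[Chapter 3]{S}, the points $a\in K^n$ over which the fibre of
$\pi\circ f|_{V'}$ is the spectrum of a field are dense in
$K_\p^n\times K_\el^n$. Take such a point lying in both open sets. Then
$\pi^{-1}(a)={\rm Spec}\,L$ for a field $L$. The resulting point $x\in V(L)$
satisfies (1), and the fibre $f^{-1}(x)\subset V'$ is irreducible over $L$.

Extend $L\to K_\el$ to an embedding $\bar\Q\to\C_\ell$, and let $\gamma$
interpolate the orbit of $x$. The ideal of $Z\cap U$ over $\bar\Q$ is the kernel
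of the homomorphism $G\mapsto G\circ\gamma$ to a ring of restricted series. It
is therefore prime. Moreover $\gamma(-1)$ lies on $Z$, and $f(\gamma(-1))=x$.
Thus $Z$ meets $f^{-1}(x)$. As $Z$ is defined over $L$, it contains the whole
of $f^{-1}(x)$.

Next, $Z$ is smooth at $x$. Indeed, some $f^m(x)$ is a smooth point of $Z$, and
$f^m$ is \'etale at $x$. So near $x$ the preimage of $Z$ by $f^m$ is smooth of
dimension $\dim Z$. It contains $Z$, hence coincides with it near $x$.

Now consider the finite \'etale cover $Z'=(f|_{V'})^{-1}(Z\cap V)$ of $Z\cap V$.
One of its irreducible components is $Z\cap V'$. Any component maps onto
$Z\cap V$, and so meets $Z\cap V'$ at a point of $f^{-1}(x)$. But $Z'$ is smooth
at such a point. Hence $Z'=Z\cap V'$. Finally, by flatness, all associated points
of $(f|_W)^{-1}(Z)$ lie over the generic point of $Z$. This scheme is thus the
schematic closure of $Z'$ in $W$, which is $Z\cap W$.

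\section{The orbit closure near the fixed point}

Let $x$ and $Z$ be as in Proposition \ref{total}. We extend $L\to K_\p$ to an
embedding $\bar\Q\to\C_p$, work over $\C_p$, and write $x=(u,u')\in O^*$. By
Lemma \ref{weights}, the variety $Z$ passes through $q$. Let $I$ be its ideal in
the completed local ring $R=\C_p[[y,z]]$, and let $\m$ be the maximal ideal of
$R$. We shall repeatedly use the fact that ideals of power series rings are
closed in the adic topology.

\subsection{Removing the zero multipliers}

Let $J\subset\C_p[y]$ be the ideal generated by all the $G_\chi$, where $G$ runs
through the regular functions on $X_0$, defined over $L$, which vanish on $Z$.
By Lemma \ref{weights}, every element of $J$ vanishes at $u$.

\begin{prop}\label{equations}
We have $I=JR$. Every homogeneous polynomial in $y$ which belongs to $I$ belongs
to $J$.
\end{prop}

{\it Proof:} Proposition \ref{total} gives $I=f^*(I)R$. Let
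$I_0\subset\C_p[[y]]$ be the image of $I$ under the substitution $z=0$. Then
$\Lambda^*I_0=I_0$. By Proposition \ref{normal}, the $z$-components of $f^m$ lie
in $\m^{m+1}$, so that
$$G\circ f^m\equiv G(\Lambda^my,0)\pmod{\m^{m+1}}\qquad\mbox{for all }G\in R.$$
Since $I=(f^m)^*(I)R$, we obtain $I+\m^{m+1}=I_0R+\m^{m+1}$ for all $m$. Hence
$I=I_0R$.

The operator $\Lambda^*$ is diagonal on the finite-dimensional space
$\C_p[[y]]/(y)^m$ and preserves the image of $I_0$. Therefore $I_0+(y)^m$, and
then $I_0$ itself, contains the homogeneous components of its elements. It
follows that $I_0=J\C_p[[y]]$. For the last assertion, express a homogeneous
element of $I_0$ in terms of the $G_\chi$ and keep the terms of the right weight.

\subsection{Removing the multipliers along the backward orbit}

The following lemma is a finite-order version of Ephraim's theorem that a
singularity is a product along its isosingular locus \cite{E}.

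\begin{lemm}\label{isosing}
Suppose that for a Zariski-dense set of points $b\in F$ there is an isomorphism
of $\C_p$-algebras $\widehat\OO_{X,b}\cong R$ taking the ideal of $Z$ to $I$.
Then for every $v\in T_qF$ and every $m\ge2$ there is a formal vector field
$\xi$ at $q$ with $\xi(q)=v$ and $\xi(I)\subset I+\m^m$.
\end{lemm}

{\it Proof:} Restrict to an affine neighbourhood of $q$ with algebraic \'etale
coordinates $t_1,\dots,t_n$. Put $A=\C_p[s_1,\dots,s_n]/(s)^m$, and let
$$\tau_b(G)=\sum_{|a|<m}\frac{\partial^aG}{\partial t^a}(b)\,\frac{s^a}{a!}\in A$$
be the Taylor expansion at $b$. The image $I(b)\subset A$ of the ideal of $Z$
under $\tau_b$ is spanned by finitely many vectors depending regularly on $b$.
Let $\Sigma$ be the orbit of $I(q)$ under the algebraic group ${\rm Aut}(A)$, in
the appropriate Grassmannian of $A$.

By assumption $I(b)\in\Sigma$ for a dense set of $b\in F$. By semicontinuity of
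the rank, $\dim I(b)\le\dim I(q)$ on all of $F$, with equality near $q$. So
$\varphi:b\mapsto I(b)$ is a morphism from a neighbourhood of $q$ in $F$ to the
Grassmannian, with values in $\overline\Sigma$. The orbit $\Sigma$ is open in its
closure and $F$ is reduced, so $\varphi$ factors through $\Sigma$ near $q$.

In characteristic zero the orbit map ${\rm Aut}(A)\to\Sigma$ is a submersion.
Hence $d\varphi(v)\in{\rm Hom}(I(q),A/I(q))$ is induced by a derivation $\eta$ of
$A$ preserving the maximal ideal. On the other hand, $d\varphi(v)$ sends
$\tau_q(G)$ to the class of $\tau_q(\partial_vG)$, where $\partial_v$ is the
vector field with value $v$ which is constant in the coordinates $t$. Thus
$\tau_q(\partial_vG)-\eta(\tau_qG)\in I(q)$ for all $G$ vanishing on $Z$. Lift
$\eta$ to a formal vector field vanishing at $q$, and take
$\xi=\partial_v-\eta$.

\begin{prop}\label{cylinder}
The ideal $J$ is generated by homogeneous polynomials in $y_1,\dots,y_e$.
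\end{prop}

{\it Proof:} Let $b\in B$ and let $m$ be large. Apply Proposition \ref{total}
along the orbit of $b$, and then Proposition \ref{equations}. We find that the
ideal of $Z$ in $\widehat\OO_{X,b}$ is generated by the series
$$P(y_1\circ f^m,\dots,y_k\circ f^m),\qquad P\in J.$$
The map $D(f^m)_b$ has rank $k$, and its image lies in the image of $Df_q$, which
is the $y$-plane. So the $y_i\circ f^m$ form part of a system of formal
coordinates at $b$. The hypothesis of Lemma \ref{isosing} is therefore satisfied.

Fix $j$ with $e<j\le k$, and a homogeneous $P\in J$ of weight $\chi$. For any
$m\ge2$, apply the lemma to $v=\partial/\partial y_j$, and put $z=0$ in $\xi(P)$.
This gives
$$\sum_{i=1}^k\xi_i(y)\frac{\partial P}{\partial y_i}\in I_0+(y)^m,$$
where $\xi_j(0)=1$ and $\xi_i(0)=0$ for $i\ne j$. Take the component of weight
$\chi/\lambda_j$. A monomial $y^a$ of $\xi_i$ contributes to it only if
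$\lambda^a\lambda_j=\lambda_i$, and by non-resonance this forces $a=0$. So this
component is $\partial P/\partial y_j$. It lies in $I_0+(y)^m$ for every $m$,
hence in $I_0$, and hence in $J$.

Thus $J$ is stable under $\partial/\partial y_j$ for all $j>e$. By Taylor's
formula it is generated by its intersection with $\C_p[y_1,\dots,y_e]$, and this
intersection is again spanned by homogeneous polynomials.

\subsection{Density}

{\it Proof of Theorem \ref{main}:} Let $\Gamma$ be the group generated by
$\lambda_1,\dots,\lambda_e$. It is free abelian of rank $e-\delta$. Let
${\mathfrak P}$ be the kernel of the homomorphism to its group algebra
$$\C_p[y_1,\dots,y_e]\longrightarrow\C_p[\Gamma],\qquad
y_i\mapsto u_i[\lambda_i].$$
As no $u_i$ is zero, ${\mathfrak P}$ is a prime ideal of height $\delta$. It is
contained in $(y_1,\dots,y_e)$, because only constants have weight 1. A
homogeneous polynomial $P$ of weight $\chi$ is sent to $P(u)[\chi]$. So
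Propositions \ref{equations} and \ref{cylinder} give $I\subset{\mathfrak P}R$,
and
$$\dim Z=\dim R/I\ge\dim R/{\mathfrak P}R=n-\delta .$$
The orbit of $x$ lies in $U$ by Proposition \ref{recurrent}. This proves (1).

For (2), suppose that $f$ preserves no non-constant rational function. By
Cantat's theorem (\cite{C}; see \cite[Corollary 1.3]{BMT} for the form used
here), only finitely many hypersurfaces are equal to their own proper inverse
image under $f$. Take their union as $H$ in Proposition \ref{total}. Then $Z$ has
codimension at most one, is equal to its own proper inverse image, and is not
contained in $H$. Hence $Z=X$.

\medskip

The same construction gives a criterion in which $\delta$ plays no role. Call
$S\subset\{1,\dots,k\}$ {\it extremal} if the $\lambda_i$ with $i\in S$ are
multiplicatively independent, and if some homomorphism
$w:\langle\lambda_1,\dots,\lambda_k\rangle\to\R$ satisfies $w(\lambda_i)=0$ for
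$i\in S$ and $w(\lambda_i)>0$ for $i\notin S$. Put
$$M_S=\{z=0,\ y_i=0\mbox{ for }i\notin S\}.$$
By non-resonance, this is the only smooth invariant formal germ tangent to the
corresponding eigenvectors. Let $Y_S\subset X$ be the smallest closed subvariety
over $\bar\Q$ which contains it.

\begin{prop}\label{faces}
Let $q$ be non-resonant and $S$ extremal. If $Y_S$ has codimension at most one,
some algebraic point has a dense orbit. If it has codimension two, the Zariski
dense orbit conjecture holds for $f$.
\end{prop}

{\it Proof:} Let $G$ vanish on $Z$. Its restriction to $M_S$ is the sum of the
$G_\chi$ with $w(\chi)=0$. Each of these is a multiple of a single monomial and
vanishes at $u$, so it is zero. Hence $Z\supset Y_S$. If $Y_S\ne X$, include
$Y_S$ in $H$. The irreducible variety $Z$ then has dimension greater than
$\dim Y_S$, and we conclude as above.

\section{Examples and remarks}

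The number $\delta$ is at most the number of independent relations between all
the non-zero multipliers, and independent multipliers are non-resonant. So the
theorem has consequences which require no knowledge of $F$.

\begin{coro}\label{local}
Let $f$ be defined and quasi-finite at a fixed point $q$.

(1) If the non-zero multipliers are multiplicatively independent, in particular
if $Df_q$ is nilpotent, then some algebraic point has a dense orbit.

(2) If $q$ is non-resonant and its $k$ non-zero multipliers generate a group of
rank $k-1$, then the Zariski dense orbit conjecture holds for $f$.
\end{coro}

Part (1) applies, for instance, to the homogeneous lift to $\A^{n+1}$ of any
endomorphism of $\P^n$ of degree at least two. Quasi-finiteness cannot be dropped
from it: the map $(s,t)\mapsto(s^2,st)$ has zero differential at the origin and
preserves $t/s$.

A relation as in (2) is often imposed by the geometry. Let $n=4$, and suppose that
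$f^*\sigma=c\sigma$ for a constant $c\ne0$ and a two-form $\sigma$ which is regular
and non-degenerate at $q$. The multipliers are then of the form
$\mu,c/\mu,\nu,c/\nu$, so they are never independent. But (2) applies as soon as
$\mu,\nu,c$ are independent. Indeed, the homomorphism to $\Z$ sending $\mu,\nu,c$
to $1,1,2$ sends each multiplier to 1, which excludes resonances.

When the backward orbit is large, no independence is needed at all.

\begin{coro}\label{large}
Let $q$ be non-resonant. If $T_qF$ has codimension at most one in $T_qX$, some
algebraic point has a dense orbit. If it has codimension two, the Zariski dense
orbit conjecture holds for $f$.
\end{coro}

{\it Proof:} No multiplier is a root of unity, so $\delta\le\max(e-1,0)$.

\medskip

For example, take any rational self-map of $\A^r\times\A^2$ which is regular
along ${\mathbb G}_m^r\times\{0\}$ and has there the form
$$(s,t)\mapsto\big(s_1^2+O(t),\dots,s_r^2+O(t),\ 3t+O(t^2)\big).$$
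The fixed point $q=(1,\dots,1,0,0)$ is non-resonant, and its multipliers generate
a group of rank two, whatever $r$ is. The set $B$ contains all points of
${\mathbb G}_m^r\times\{0\}$ whose order is a power of two. So the conjecture
holds for every such map.

The size of $T_qF$ can also be controlled by Galois theory.

\begin{coro}
Let $X$, $f$ and $q$ be defined over a number field $K_0$. Suppose that the
characteristic polynomial of $Df_q$ is irreducible over $K_0$, that $\det Df_q$ is
neither zero nor a root of unity, and that $q$ has infinitely many unramified
iterated preimages. Then some algebraic point has a dense orbit.
\end{coro}

{\it Proof:} The multipliers are distinct. They all have the same norm $\nu$ from
the splitting field to $K_0$, and $\nu$ is a positive power of $\det Df_q$. The
norm of $\lambda^a/\lambda_j$ is $\nu^{|a|-1}$, so $q$ is non-resonant. Since $B$ is
infinite, some $b\in B$ lies on a component of $F$ of positive dimension. An
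iterate of $f$, \'etale at $b$, maps the germ $(F,b)$ into $(F,q)$. Therefore
$T_qF\ne0$. This subspace is invariant and defined over $K_0$, so it is all of
$T_qX$, and $\delta=0$.

\begin{rema}\label{limits}
The bound in Theorem \ref{main}(1) is attained: for a non-resonant diagonal linear
automorphism of $\A^n$, every orbit closure has codimension at least $\delta$. In
particular the alternative in (2) is necessary.

We have not proved (2) for $\delta\ge2$, except under the hypothesis of Proposition
\ref{faces}, nor for resonant fixed points. In the first case the last step of the
proof fails, because Cantat's theorem has no analogue in codimension two: a
H\'enon map has infinitely many periodic orbits and no non-constant invariant
function. In the second case the orbit closure need not pass through $q$, as the
map $(s,t)\mapsto(2s,t/2)$ shows.
\end{rema}

\section{Appendix: partial linearization}

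Here we prove Proposition \ref{normal}. We use two published results, in the same
way as \cite{ABR}. The first is the non-archimedean Siegel theorem of Herman and
Yoccoz \cite{HY}. It says that an analytic germ with invertible linear part
${\rm diag}(\lambda_1,\dots,\lambda_k)$ is linearized by an analytic coordinate
change tangent to the identity, provided that
$$|\lambda^a-\lambda_j|_\p\ge C|a|^{-\kappa}\qquad(|a|\ge2,\ 1\le j\le k)$$
for some $C,\kappa>0$. The second is Yu's estimate for linear forms in $p$-adic
logarithms \cite{Yu}. By that estimate, the inequality holds for algebraic
$\p$-adic units $\lambda_i$ as soon as its left-hand side never vanishes.

Choose $\p$, over an odd prime $p$, such that the $\lambda_i$ are units at $\p$.
Replace $f$ by a power so that $\lambda_i\equiv1\pmod p$ and the nilpotent part of
$Df_q$ is zero. Then $Df_q$ is diagonalizable and $T_qF$ is spanned by eigenvectors.
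So we can choose \'etale coordinates $(y,z)$ at $q$ in which $Df_q=\Lambda\oplus0$
and (3) holds. All coordinate changes below are homotheties or are tangent to the
identity, so they preserve these two properties.

Call a tuple of restricted series {\it small} if it is divisible by $p$ and vanishes
to order at least two at the origin. After a homothety, the unit polydisc is a
neighbourhood of $q$ satisfying (1), and
$$f(y,z)=(\Lambda y+\alpha(y,z),\ \beta(y,z))$$
with $\alpha$ and $\beta$ small.

We first find an invariant graph $z=\phi(y)$. For small $\phi$, the map
$g_\phi(y)=\Lambda y+\alpha(y,\phi(y))$ is congruent to the identity modulo $p$, so it
is an automorphism of the unit polydisc. The image under $f$ of the graph of $\phi$
is the graph of the small tuple
$$\phi'=\beta(\,\cdot\,,\phi(\cdot))\circ g_\phi^{-1}.$$
If $\phi\equiv\psi\pmod{p^j}$, then $g_\phi\equiv g_\psi\pmod{p^{j+1}}$, and hence
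$\phi'\equiv\psi'\pmod{p^{j+1}}$. So $\phi\mapsto\phi'$ has a fixed point $\phi$.
Replacing $z$ by $z-\phi(y)$, we make $\{z=0\}$ invariant.

The restriction of $f$ to $\{z=0\}$ has linear part $\Lambda$ and no resonances. By the
two results quoted, it is linearized by a change of the coordinates $y$ near the
origin. After another homothety, (1) holds again, and $f$ has the above form with
$\alpha$ and $\beta$ small and vanishing on $\{z=0\}$.

Finally, write $f^m=(y^{(m)},z^{(m)})$. By induction $z^{(m)}\equiv0\pmod{p^m}$, so that
$$\Lambda^{-m-1}y^{(m+1)}-\Lambda^{-m}y^{(m)}
=\Lambda^{-m-1}\alpha(y^{(m)},z^{(m)})\equiv0\pmod{p^{m+1}}.$$
Thus $\Lambda^{-m}y^{(m)}$ converges to a tuple $\tilde y$ of restricted series, with
$\tilde y-y$ small and $\tilde y\circ f=\Lambda\tilde y$. The coordinates
$(\tilde y,z)$ have all the required properties.

\end{document}
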